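# Products of norms over semi-global fields: when the local-global principle holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete discretely valued field whose residue field has cohomological dimension at most 1. Away from the residue characteristic, we determine exactly which tuples of Galois groups force the local-global principle for products of norms over function fields of curves over $K$. For finite or algebraically closed residue fields, the principle holds for a cyclic extension together with an arbitrary Galois extension, apart from one exceptional case involving the quaternion group. For three extensions it fails already over $K(x)$. We also compute the obstruction for every tame torus on a single model.

## 1. Introduction

Let $K$ be a complete discretely valued field with valuation ring $O$, uniformizer $t$ and residue field $\kappa$. A *semi-global field* is a finitely generated extension $F/K$ of transcendence degree one. For an $F$-torus $T$ put
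$$Ш(F,T)=\ker\Big(H^1(F,T)\to\prod_v H^1(F_v,T)\Big),$$
where $v$ runs over all discrete valuations of $F$.

For an étale algebra $L=L_1\times\dots\times L_m$, let $T_L$ be the torus $N_{L/F}=1$, and put $Ш(L/F)=Ш(F,T_L)$. This is the group of everywhere local norms modulo global norms. It is killed by $\gcd_i[L_i:F]$.

The *graph* $\Gamma$ of a regular model with strict normal crossings special fibre has a vertex for each component and an edge for each node. Blowing up closed points does not change its homotopy type. We write $C_n$ for a cyclic group, $Q_8$ for the quaternion group, and $A\{n\}$ for the subgroup of elements of $A$ killed by a power of $n$.

### Previous results

In the first three items all degrees are prime to the residue characteristic.

* Mishra [M2, Thm. 1.1] proved $Ш(L_1\times L_2/F)=0$ for two abelian extensions of the same squarefree degree. He assumes an R-triviality condition on $\kappa$, which he verifies for fields of cohomological dimension $\le1$ and iterated Laurent series fields over them. His Theorem 1.2 treats $L_1$ of prime degree $p$ and certain Galois $L_2$ of degree not divisible by $p^2$. For $p=2$ he needs no such condition on $\kappa$.
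* If $\kappa$ is algebraically closed and $\Gamma$ is a tree, then $Ш(L/F)=0$ for any product $L$ of quadratic extensions [M2, Thm. 1.3].
* If $\Gamma$ is a tree, then $Ш(L/F)=0$ for a single Galois extension of degree $n$, provided $\kappa$ is finite or algebraically closed and contains $\mu_n$ [M1].
* Counterexamples on curves with degenerate reduction appear in [CPS], [C+] and [M1].
* For tori that extend to tori over a model, [C+, Thms. 4.4, 4.5] computes $Ш$ by patching and proves finiteness results.
* Gille and Parimala [GP] compare patching and valuation obstructions for reductive groups, and obtain the principle for retract rational groups. The tori $T_{L_1\times L_2}$ are generally not retract rational [HKO].

### New results

We use the following hypothesis.

**(H)** $\kappa$ has a henselian valuation with value group isomorphic to $\mathbb Z^r$, $r\ge0$, whose residue field $k$ satisfies $\operatorname{cd}k\le1$.

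For $r=0$ this says that $\kappa=k$ has cohomological dimension $\le1$. Call $k$ *$p$-cyclic* if no finite separable extension of $k$ has a Galois extension with group $C_p^2$. Finite fields and algebraically closed fields are $p$-cyclic.

Say that $L=\prod L_i$ has *type* $(G_1,\dots,G_m)$ if each $L_i/F$ is a Galois field extension whose group embeds in $G_i$.

**Theorem A.** Assume (H). Let $p\ne\operatorname{char}k$ be a prime. Let $G_1,\dots,G_m$, $m\ge2$, be finite groups with Sylow $p$-subgroups $\Pi_i$. Then $Ш(L/F)\{p\}=0$ for all semi-global $F/K$ and all $L$ of type $(G_1,\dots,G_m)$ if and only if, after renumbering, one of the following holds:

* **(a)** $\Pi_1=1$.
* **(b)** $m=2$, $|\Pi_1|=p$, and $\Pi_2$ has exponent $p$.
* **(c)** $m=2$, $k$ is $p$-cyclic, and $\Pi_1$ does not contain $C_p^2$. Moreover, if $p=2$ and $\sqrt{-1}\notin k$, neither $\Pi_1$ nor $\Pi_2$ contains $Q_8$.

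Applying this to each prime gives the following.

**Corollary.** Assume (H). Let $L_1,L_2$ be Galois over $F$, with the gcd of their degrees prime to $\operatorname{char}k$. Then $Ш(L_1\times L_2/F)=0$ in each of these cases.

1. $k$ is finite or algebraically closed, $L_1/F$ is cyclic of any degree, and $L_2/F$ is arbitrary. We exclude only the case where $|k|\equiv3\pmod4$, $[L_1:F]$ is even and $Q_8\subset\operatorname{Gal}(L_2/F)$.
2. $[L_1:F]$ is squarefree and $\operatorname{Gal}(L_2/F)$ has squarefree exponent.

Part 2 contains Mishra's main theorem for the residue fields named above. Part 1 removes the squarefree, equal-degree and abelian-$L_2$ hypotheses, for example over $p$-adic curves. It is a semi-global analogue of Hürlimann's theorem for global fields [Hü]. By Theorem A, the quaternion exception really occurs, and part 1 is false for $\kappa=\mathbb C(s)$.

**Theorem B.** Assume (H), with $k$ finite or algebraically closed. Let $L_1,L_2$ be any Galois extensions of $F$, of degrees $n_1,n_2$ prime to $\operatorname{char}k$, with $\mu_{n_1},\mu_{n_2}\subset K$. Then $Ш(L_1\times L_2/F)$ is a quotient of $H^1(\Gamma,\mathbb Z/\gcd(n_1,n_2))$. In particular it vanishes if $\Gamma$ is a tree.

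**Theorem C.**

1. Let $K$ be arbitrary, $F=K(x)$, and $p\neq\operatorname{char}\kappa$ an odd prime. Then $1+x$ is a nonzero element of $Ш(L/F)$ for
$$L=F(\sqrt[p]{t})\times F(\sqrt[p]{tx})\times F\big(\sqrt[p]{tx(1+x)(x+t^p)}\big).$$
Consequently every semi-global field has a multinorm torus with $Ш\neq0$.
2. Let $\kappa$ be algebraically closed, and let $G_1,\dots,G_m$ have orders $n_i$ prime to $\operatorname{char}\kappa$. The following are equivalent:
   * (i) $Ш(L/F)=0$ for all $L$ of type $(G_1,\dots,G_m)$, over every $F$ whose graph is a tree;
   * (ii) the same holds over $F=K(x)$;
   * (iii) $m\le2$, or $\gcd(n_i)=1$, or $\gcd(n_i)=2$ and no $n_i$ is divisible by $4$.

I know of no earlier torus over $\mathbb Q_\ell(x)$ or $\mathbb C((t))(x)$ that violates the principle with respect to all discrete valuations.

The last theorem extends the results of [C+] quoted above to tamely ramified tori. The notation is recalled in §2.

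**Theorem D.** Let $\kappa$ be arbitrary. Let $T$ be an $F$-torus split by a Galois extension $E/F$ of degree $n$ prime to $\operatorname{char}\kappa$. Take a regular projective model on which the special fibre together with the branch divisor of $E/F$ has strict normal crossings. Then $Ш(F,T)=Ш_{\mathcal P}(F,T)$ for every $\mathcal P$, and this group is isomorphic to
$$C=\operatorname{coker}\Big(\bigoplus_\eta T(F_\eta)/R\ \oplus\bigoplus_{P\text{ node}}T(F_P)/R\longrightarrow\bigoplus_{(P,\eta),\ P\text{ node}}T(F_{P,\eta})/R\Big).$$
If $\kappa$ is finitely generated over $\mathbb Q$ or is a local field of characteristic 0, then $Ш(F,T)$ is finite for every $F$-torus $T$.

Such a model is obtained from any regular model by blowing up [Li, p. 193].

## 2. Tools

### R-equivalence

We use the following facts from [CS]; see also [C+, §2]. A torus $T$ split by $E/F$ has a flasque resolution $1\to S\to Q\to T\to1$ split by $E$. Here $Q$ is quasi-trivial, and $H^1(H,X_*(S))=0$ for all subgroups $H$ of the Galois group. For any field $\Phi\supset F$, the R-trivial points of $T(\Phi)$ form the image of $Q(\Phi)$, and
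$$T(\Phi)/R=H^1(\Phi,S).$$
This group is killed by $[E:F]$, and restriction–corestriction applies to it.

A homomorphism $R_{E'/\Phi}\mathbb G_m\to T$ has the form $z\mapsto N_{E'/\Phi}\lambda(z)$, with $\lambda$ a cocharacter defined over $E'$. So, if the $L_i/\Phi$ are Galois, the R-trivial points of $T_L(\Phi)$ are generated by points $(z_i)$ satisfying
$$N_{L_i/\Phi}(z_i)=N_{E'/\Phi}(z)^{h_i},\qquad \sum_i h_i=0,\qquad [L_iE':E']\mid h_i, \tag{1}$$
for some finite separable $E'/\Phi$ and $z\in E'^\times$.

Repeating a factor of $L$ multiplies $T_L$ by a quasi-trivial torus. Multiplying together the repeated coordinates therefore induces an isomorphism on R-equivalence classes.

### Patching

Let $\mathscr X$ be a regular projective model whose reduced special fibre $X$ has strict normal crossings. For $P\in X$ put $F_P=\operatorname{Frac}\widehat{\mathcal O}_{\mathscr X,P}$. Generic points of $X$ are denoted $\eta$. A *branch* $(P,\eta)$ consists of such an $\eta$ and a closed point $P$ in its closure. The field $F_{P,\eta}$ is the completion of $F_P$ at $\eta$.

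Let $\mathcal P$ be a finite nonempty set of closed points containing the nodes. Each component $U$ of $X\setminus\mathcal P$, with generic point $\eta$, has a patching field $F_U\subset F_\eta\subset F_{P,\eta}$. Let $Ш_{\mathcal P}$ consist of the classes trivial over all these $F_U$ and over $F_P$ for $P\in\mathcal P$. Let $Ш_X$ consist of the classes trivial over $F_P$ for all $P\in X$. We use three known results.

* **(P1)** $Ш_X=\bigcup_{\mathcal P}Ш_{\mathcal P}\subset Ш$ [HHK2, Cor. 5.9, Prop. 8.2].
* **(P2)** Sending a torsor with local points $z_U,z_P$ to $(z_U/z_P)$ identifies $Ш_{\mathcal P}$ with the cokernel of
$$\bigoplus_UT(F_U)/R\oplus\bigoplus_{P\in\mathcal P}T(F_P)/R\to\bigoplus_{(P,\eta),\,P\in\mathcal P}T(F_{P,\eta})/R$$
[C+, Thm. 3.1].
* **(P3)** $F^h_\eta=\varinjlim_UF_U$ is a henselian discretely valued field with completion $F_\eta$ [HHK1, Lemma 3.2.1].

Choosing points over the $F_\eta$, and over $F_P$ for the nodes $P$, likewise defines a homomorphism $\theta:Ш_X\to C$. By (P2), its restriction to each $Ш_{\mathcal P}$ is onto. Thus $C\neq0$ implies $Ш(F,T)\ne0$, with no hypothesis on the branch divisor.

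**Lemma 1.** Let $\Phi'/\Phi$ be finite Galois with group $\Delta$, and let $V\subset\Phi'^\times$ be a $\Delta$-submodule. Let $S$ be a $\Phi$-torus split by $\Phi'$, with $H^1(\Phi,S)$ killed by a power of $n$. Consider
$$H^1(\Delta,X_*(S)\otimes V)\{n\}\to H^1(\Phi,S).$$

1. If $\Phi'^\times/V$ is uniquely $n$-divisible, this map is bijective.
2. If $S$ is flasque and $\Phi'^\times/V$ has a uniquely $n$-divisible submodule with quotient a permutation module, it is surjective.

*Proof.* We have $H^1(\Phi,S)=H^1(\Delta,X_*(S)\otimes\Phi'^\times)$. Take $n$-primary parts in the long exact sequence of Tate cohomology. A uniquely $n$-divisible module contributes nothing. For flasque $S$, Shapiro's lemma gives $H^1(\Delta,X_*(S)\otimes\mathbb Z[\Delta/H])=H^1(H,X_*(S))=0$. ∎

## 3. Proof of Theorem D

We follow the outline of [C+, §4]. The complete local ring is replaced by its localization away from the crossing divisor, an idea also used by Gille and Parimala. Fix a flasque resolution with kernel $S$.

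**Step 1: $T(F_P)/R\to T(F_{P,\eta})/R$ is bijective for every branch.**

Choose regular parameters $\pi_1,\pi_2$ at $P$ such that $\pi_1$ defines $\eta$, and $E/F$ is unramified near $P$ outside $\pi_1\pi_2=0$. Put $A=\widehat{\mathcal O}_{\mathscr X,P}$ and $M=F_{P,\eta}$. By Abhyankar's lemma [SGA1, XIII.5], $E$ embeds in the fraction field $\Phi'$ of
$$B=A'[\varpi_1,\varpi_2],\qquad\varpi_i^n=\pi_i,$$
where $A'/A$ is local, finite étale and Galois, and contains $\mu_n$. The ring $B$ is complete regular local with parameters $\varpi_1,\varpi_2$. Put
$$\Delta=\operatorname{Gal}(\Phi'/F_P),\qquad V=B^\times\varpi_1^{\mathbb Z}\varpi_2^{\mathbb Z}.$$
Since $B$ is factorial, $\Phi'^\times/V=\operatorname{Div}B[1/\pi_1\pi_2]$ is a permutation module.

Only one prime of $B$ lies over $\pi_1$, so $M'=\Phi'\otimes_{F_P}M$ is a field with Galois group $\Delta$ over $M$. It has a henselian valuation of rank two with the same residue field as $B$, and the values of $\varpi_1,\varpi_2$ form a basis of its value group. If $U^1$ is its group of principal units, then
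$$M'^\times/V\cong U^1/(1+\mathfrak m_B).$$
This is uniquely $n$-divisible. By Lemma 1, $H^1(\Delta,X_*(S)\otimes V)\{n\}$ maps onto $H^1(F_P,S)$ and bijectively to $H^1(M,S)$. This proves Step 1.

**Step 2: $Ш=Ш_X$.**

Let $\xi\in Ш(F,T)$. It is trivial over each $F_\eta$. Let $P$ be a closed point, with notation as in Step 1. Consider the image of $\xi_{F_P}$ in
$$H^1(\Delta,X_*(T)\otimes\Phi'^\times/V)=\bigoplus_{\mathfrak q}H^1(\Delta_{\mathfrak q},X_*(T)).$$
Here $\mathfrak q$ runs over orbit representatives of height one primes of $B[1/\pi_1\pi_2]$. The $\mathfrak q$-component is obtained by restricting to the decomposition group and applying $v_{\mathfrak q}$.

If $v_{\mathfrak q}$ is trivial on $F$, this component vanishes, because $\xi$ has a cocycle with values in $X_*(T)\otimes E^\times$. Otherwise the completion of $F_P$ at $v_{\mathfrak q}$ contains some $F_v$, and the component vanishes because $\xi_{F_v}=0$.

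So $\xi_{F_P}$ comes from $H^1(\Delta,X_*(T)\otimes V)\{n\}$. By Lemma 1 this group injects into $H^1(M,T)$. There $\xi$ vanishes, since $F_\eta\subset M$. Hence $\xi_{F_P}=0$.

**Step 3: $\theta$ is injective.**

Apply Lemma 1(1) to $EF_\eta/F_\eta$ and $V=(EF^h_\eta)^\times$. The quotient $(EF_\eta)^\times/V$ is a quotient of two uniquely $n$-divisible groups of principal units. We conclude that every class in $T(F_\eta)/R$ comes from $T(F_U)$ for some $U$.

Suppose $\theta(\xi)=0$. Choose $\mathcal P$ with $\xi\in Ш_{\mathcal P}$, and local points $z_U,z_P$. After enlarging $\mathcal P$, we can modify these points so that $z_U/z_P$ is R-trivial at every branch through a node. Every other $P\in\mathcal P$ lies on exactly one branch. By Step 1 we can modify $z_P$ to make $z_U/z_P$ R-trivial there too. Then $\xi=0$ by (P2).

Since $\theta$ is injective on $Ш_X$ and onto on each $Ш_{\mathcal P}$, we get $Ш_{\mathcal P}=Ш_X=Ш\cong C$. For the residue fields in the last assertion, $Ш_{\mathcal P}(F,T)$ is finite for every $F$-torus by [C+, Thm. 3.2]. ∎

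## 4. Two extensions of a henselian field

**Proposition 2.** Let $M$ have a henselian valuation $v$ with value group $\Lambda\cong\mathbb Z^s$ and residue field $k$. Assume $\operatorname{cd}k\le1$, $\operatorname{char}k\ne p$ and $\mu_p\subset k$. Let $L_1,L_2$ be Galois extensions of $M$ whose groups $D_1,D_2$ are $p$-groups, and let $T=T_{L_1\times L_2}$.

1. If $(D_1,D_2)$ satisfies (a), (b) or (c) of Theorem A, then $T(M)/R=0$.
2. If $k$ is $p$-cyclic and contains $\mu_{|D_1|}$ and $\mu_{|D_2|}$, then $T(M)/R$ is generated by $(\zeta,1)$, for any root of unity $\zeta$ of order $|D_1|$.

*Proof.* If some $D_i$ is trivial, $T$ is quasi-trivial. So assume both are nontrivial. After inverting the second coordinate, $T$ is given by $N(a_1)=N(a_2)$. We call this element the *common norm*.

Put $E=L_1L_2$ and $D=\operatorname{Gal}(E/M)$. For $H\subset D$ write $H_i$ for its image in $D_i$. Let $I\subset D$ be the inertia group, and put $e_i=|I_i|$ and $f_i=[D_i:I_i]$.

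The extension $E/M$ is tame. Principal units are uniquely $p$-divisible, and there is a perfect $D$-equivariant pairing
$$I\times\Lambda_E/\Lambda\to\mu(\bar E),\qquad(\tau,v(z))\mapsto\overline{\tau z/z}; \tag{2}$$
see [EP, §5.3]. In particular $I$ is abelian, and $D$ acts on it through its action on roots of unity.

Since $\operatorname{cd}k\le1$, the multiplicative group of a Galois $p$-extension of $k$ is cohomologically trivial. Hence so is the unit group of an unramified Galois $p$-extension of $M$. In particular, every unit of $M$ is a norm from such an extension.

**Step 0: structure of $D_1$.** In part 1, $D_1$ is cyclic. Otherwise we are in case (c), and $D_1$, having no subgroup $C_p^2$, is generalized quaternion. Then $\sqrt{-1}\in k$. As $D_1/I_1$ is cyclic and $I_1$ is abelian, $I_1$ is cyclic of index 2 and order at least 4, and conjugation inverts it. This contradicts (2), since $\sqrt{-1}\in k$. As $D_1$ is cyclic, (2) also gives $\mu_{e_1}\subset M$.

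In part 2, each $I_i$ is central with cyclic quotient. So both $D_i$ are abelian, and $\mu_{e_i}\subset M$ for $i=1,2$.

**Step 1: points whose coordinates are units.** Let $L_i^u$ be the maximal unramified subextension of $L_i$, with residue field $l_i$. Put $g=\min(e_1,e_2)$. For a point with unit coordinates define
$$\epsilon(a_1,a_2)=N_{l_1/k}(\bar a_1)^{e_1/g}\,N_{l_2/k}(\bar a_2)^{-e_2/g}\in\mu_g(k).$$
We claim that points with $\epsilon=1$ are R-trivial.

Let $T_0\subset T$ be defined inside $R_{L_1^u/M}\mathbb G_m\times R_{L_2^u/M}\mathbb G_m$ by
$$N_{L_1^u/M}(b_1)^{e_1/g}=N_{L_2^u/M}(b_2)^{e_2/g}.$$
It is a torus, because one exponent equals 1, and it is split by $E^I$. Choose a surjection from a permutation $D/I$-lattice onto $X_*(T_0)$, with kernel $Y$. The module $Y\otimes\mathcal O_{E^I}^\times$ is cohomologically trivial [Se, IX §5]. So every point of $T_0(M)$ with unit coordinates lifts to a quasi-trivial torus, and is R-trivial.

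Now let $\epsilon(a_1,a_2)=1$. Lift $\bar a_i$ to $b_i\in L_i^u$. After multiplying $b_1$ by a principal unit of $M$, we have $(b_1,b_2)\in T_0(M)$. Then $(a_1/b_1,a_2/b_2)$ is a pair of principal units in $T(M)$. Such pairs form a $p$-divisible group, and $T(M)/R$ is killed by $|D|$, so they are R-trivial. This proves the claim.

In part 1, choose $a\in L_1^u$ whose norm from $L_1^u$ to $M$ is a primitive $e_1$-th root of unity. Then $(a,1)\in T(M)$ is R-trivial by Hilbert 90, and $\epsilon(a,1)$ generates $\mu_g$. In part 2, $\epsilon(\zeta,1)=\bar\zeta^{|D_1|/g}$ generates $\mu_g$. So the proposition holds for points with unit coordinates.

**Step 2: reduction to a problem on subgroups.** Let $(a_1,a_2)\in T(M)$ have common norm $c$ with $v(c)\neq0$. By Step 1, it suffices to find an R-trivial point whose common norm has value $v(c)$.

Write $v(c)=d\gamma$ with $d>0$ and $\gamma\in\Lambda$ primitive. Write $\Lambda_E\cap\mathbb Q\gamma=\mathbb Z\gamma/e$. Let $J\subset I$ be the annihilator of $\gamma/e$ under (2). It is normal in $D$, the group $I/J$ is cyclic of order $e$, and $E^J$ has value group $\Lambda+\mathbb Z\gamma/e$. A subextension of $E^J$ with ramification index $e'$ therefore has value group $\Lambda+\mathbb Z\gamma/e'$.

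It suffices to find a subgroup $H$ with
$$J\subset H\subset D,\qquad [D:HI]\cdot|H_i|\ \text{ divides } d\quad(i=1,2). \tag{$*$}$$
Indeed, $E^H$ has residue degree $[D:HI]$, so it contains an element whose norm to $M$ has value $[D:HI]\gamma$. Put $h=\max_i|H_i|$. The homomorphism
$$R_{E^H/M}\mathbb G_m\to T,\qquad z\mapsto\big(N_{E^HL_i/L_i}(z)^{h/|H_i|}\big)_{i=1,2},$$
produces R-trivial points with common norm $N_{E^H/M}(z)^h$. By $(*)$ one of these norms has value $d\gamma$.

Put $j_i=|J_i|$ and $\bar D_i=D_i/J_i$. Since $v(a_i)\in\mathbb Q\gamma$, the element $\tau a_i/a_i$ is a principal unit for all $\tau\in J$. As $H^1(J_i,U^1(L_i))=0$, we can write $a_i$ as an element of $L_i^J$ times a principal unit. Principal units of $M$ are $p$-divisible, so we obtain
$$c=c_i^{\,j_i},\qquad c_i\in N_{L_i^J/M}(L_i^{J\times}),\qquad v(c_i)=d_i\gamma,\qquad d=j_id_i,\qquad f_i\mid d_i. \tag{3}$$
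The last divisibility follows from the description of the value group of $L_i^J$.

**Step 3: case (b).** We take $H$ to be the full preimage of a subgroup $H_2\supset J_2$ of $D_2$. Then $[D:HI]=[D_2:H_2I_2]$ and $|H_1|\le p$.

* If $j_2>1$, take $H_2=J_2$. Then $(*)$ follows from $f_2j_2\mid d$.
* If $j_2=1<f_2$, let $H_2$ be generated by an element outside $I_2$. It has order $p$, and $[D:HI]=f_2/p$. So $(*)$ follows from $f_2\mid d$.
* If $j_2=f_2=1$, take $H_2=1$. This gives $(*)$ if $p\mid d$.

Suppose in the last case that $p\nmid d$. Then $f_1=1$, and $D_2=I_2/J_2$ is cyclic, hence of order $p$. So both $L_i$ are totally ramified of degree $p$, and $v(a_i)\notin\Lambda$. By (2), $c$ equals $(-1)^{p-1}a_i^p$ times a principal unit. Thus $L_1=M(\sqrt[p]{(-1)^{p-1}c})=L_2$. Hence $H_1=1$, and $(*)$ holds.

**Step 4: a reciprocity map.** From now on $k$ is $p$-cyclic. Since $H^1(k,\mathbb Q_p/\mathbb Z_p)$ is divisible, the maximal pro-$p$ Galois group of $k$ is trivial or $\mathbb Z_p$. If it is trivial, then $D=I$ and $H=J$ satisfies $(*)$. Otherwise fix a generator $\sigma$. It acts on $\mu_{p^\infty}$ by some $q\in1+p\mathbb Z_p$, and $e_1\mid q-1$.

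Fix $\pi\in M$ with $v(\pi)=\gamma$, and put $W=v^{-1}(\mathbb Z\gamma)\subset M^\times$. As $\gamma$ is primitive, the map $\psi\mapsto(\psi,\pi)\in\operatorname{Br}M$ is injective on unramified characters $\psi$ of $p$-power order.

Let $\chi$ be a character of $D/J$, and let $w=u\pi^a\in W$ with $u$ a unit. We claim that $(\chi,w)$ lies in the image of this injection.

Let $e'$ be the order of $\chi|_I$. Since $\chi$ is invariant under conjugation, (2) gives $\mu_{e'}\subset M$. It also gives $\chi=\chi_\pi+\psi_0$, where $\psi_0$ is unramified and $\chi_\pi$ is the Kummer character of $\pi$ for a suitable isomorphism $\mu_{e'}\cong\mathbb Z/e'$. Now $(\psi_0,u)=0$ and $(\chi_\pi,-\pi)=0$, so
$$(\chi,w)=(a\psi_0-\chi_{(-1)^au},\ \pi).$$
This proves the claim.

Define $\operatorname{rec}:W\to(D/J)^{\rm ab}$ by $\chi(\operatorname{rec}w)=\psi(\sigma)$, where $(\chi,w)=(\psi,\pi)$. This is a homomorphism with two properties.

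* If $v(w)=a\gamma$, then $\operatorname{rec}w$ maps to $\sigma^a$ in $D/I$.
* If $w$ is a norm from $L_i^J$, then $\operatorname{rec}w$ is trivial in $\bar D_i^{\rm ab}$.

Put $\bar e=e_1/j_1$, the ramification index of $L_1^J$. The $\bar e$-th power of any unit of $M$ is a norm from $L_1^J$. Since $\mu_{e_1}\subset M$,
$$\text{every element of }\mu_{j_1}\text{ is a norm from }L_1^J. \tag{4}$$

**Step 5: the case $j_1\le j_2$.** Put $\ell=j_2/j_1$. By (3), $c_2^\ell\in\mu_{j_1}c_1$. So $c_2^\ell$ is a norm from $L_1^J$, by (4).

Lift $\operatorname{rec}c_2$ to $\phi\in D$. After modifying $\phi$ by an element of $[D,D]$, it is trivial in $\bar D_2$. Also $\phi^\ell$ is trivial in the abelian group $\bar D_1$. For $H=\langle J,\phi\rangle$, both $|H_i|$ divide $j_2$, and $[D:HI]$ divides $d_2$. So $(*)$ holds.

In part 2, the hypotheses and $(*)$ are symmetric in the two indices. So part 2 is proved.

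**Step 6: case (c) with $j_1>j_2$.** Put $\ell=j_1/j_2$. Then $c_2\in\mu_{j_2}c_1^\ell$. By (4) we may multiply $c_1$ by an element of $\mu_{j_1}$ and assume $c_2=c_1^\ell$.

Lift $\operatorname{rec}c_1$ to $\phi\in D$, and let $\tau\in I$ generate $I/J$. For $a\in\mathbb Z$ put $\phi_a=\tau^{a\bar e}\phi$. Every $\phi_a$ is trivial in $\bar D_1$. It suffices to find $a$ with $\phi_a^\ell=1$ in $\bar D_2$. For then $H=\langle J,\phi_a\rangle$ has $|H_i|\mid j_1$ and $[D:HI]\mid d_1$.

In $\bar D_2$ we have $\phi^\ell\in[\bar D_2,\bar D_2]=\langle\tau^{q-1}\rangle$. With $q'=q^{d_1}$,
$$\phi_a^\ell=\tau^{a\bar e(1+q'+\dots+q'^{\,\ell-1})}\phi^\ell.$$
Unless $p=2$ and $q'\equiv3\pmod4$, the sum in the exponent is $\ell$ times a $p$-adic unit. Since $\bar e\ell\mid e_1\mid q-1$, a suitable $a$ then exists.

In the remaining case $q\equiv3\pmod4$, so $\sqrt{-1}\notin k$ and $e_1\le2$. Hence $\ell=j_1=2$, $j_2=\bar e=1$ and $\bar D_2=D_2$. Also $d_1$ is odd, so $D_2=\langle\tau,\phi\rangle$.

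If $D_2$ is abelian, take $a=0$. Otherwise $\langle\tau\rangle$ has index 2 in $D_2$. By (c), $D_2$ is not generalized quaternion. Being noncyclic, it has more than one involution. One of these lies outside $\langle\tau\rangle$, and so has the form $\phi_a$. ∎

## 5. The positive results

Under (H), each branch field $F_{P,\eta}$ has a henselian valuation with value group $\mathbb Z^{r+2}$ and residue field finite over $k$. It is the composite of the $\eta$-adic valuation, the $P$-adic valuation and the valuation of $\kappa(P)$.

**Sufficiency in Theorem A.** Case (a) is clear, since $Ш(L/F)$ is killed by $[L_1:F]$.

In the other cases, take the fixed field of a Sylow $p$-subgroup of $\operatorname{Gal}(L_1L_2/F)$, and let $F'$ be obtained from it by adjoining $\mu_p$. As $p\nmid[F':F]$, the group $Ш(F,T_L)\{p\}$ injects into $Ш(F',T_L)$. Over $F'$ the torus is split by a $p$-extension, so Theorem D applies.

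Over a branch field $M$ of $F'$, the algebra $L_i\otimes_FM$ is a product of copies of one Galois extension, whose group embeds in $\Pi_i$. The condition "(a), (b) or (c), up to order" passes to subgroups and to finite extensions of $k$. By Proposition 2(1), $T_L(M)/R=0$. Hence $C=0$. ∎

The same proof allows $L_1$ to be a non-Galois separable extension of degree $p$, with $\Pi_1=C_p$. One takes the Sylow subgroup in the Galois closure, and then $L_1\otimes_F F'$ is cyclic of degree $p$. Under (H) this contains [M2, Thm. 1.2].

**Proof of Theorem B.** Let $T=T_{L_1\times L_2}$ and $\rho=(\zeta_{n_1},1)\in T(F)$. We show that $\rho$ generates $T(M)/R$ for every branch field $M$.

Fix $p\mid n_1n_2$. Let $M'$ be the fixed field of a Sylow $p$-subgroup of $\operatorname{Gal}(L_1L_2M/M)$. Multiplying together the repeated coordinates sends $\rho$ to $(\zeta,1)$, with $\zeta$ of order $[L_1M':M']$. By Proposition 2(2), $\rho$ generates $T(M')/R$. Restriction to $M'$ is injective on $p$-primary parts. So the $p$-primary component of $\rho$ generates $(T(M)/R)\{p\}$, as required.

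Thus $\rho$ defines a map from the constant coefficient system $\mathbb Z$ to the system defining $C$, and this map is onto at every branch. By Theorem D, $Ш(F,T)$ is a quotient of $H^1(\Gamma,\mathbb Z)$. It is killed by $\gcd(n_1,n_2)$. ∎

## 6. Necessity in Theorem A

### From local examples to global ones

As in [CPS], we use a triangle. Let $\mathscr X\subset\mathbb P^2_O$ be given by
$$X_0X_1X_2=t(X_0^3+X_1^3+X_2^3).$$
Its special fibre is the coordinate triangle. The cubic on the right is nonzero at the three nodes, so $\mathscr X$ is regular. Let $F$ be its function field, $x=X_1/X_0$ and $y=X_2/X_0$. Let $M$ be the branch field at $x=y=0$ along $y=0$. It is complete for a discrete valuation $\nu$, with uniformizer $y$ and residue field $\kappa((x))$.

**Lemma 3.** Let $p\ne\operatorname{char}\kappa$. Let $L^M$ be a product of Galois $p$-extensions of $M$ with $T_{L^M}(M)/R\ne0$. Then there is a product $L$ of Galois extensions of $F$, with the same groups, such that $Ш(L/F)\ne0$.

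*Proof.* By tameness, the factors of $L^M$ lie in $EM$, where $E=FK'(x^{1/n},y^{1/n})$. Here $n$ is a power of $p$, and $K'/K$ is finite unramified Galois and contains $\mu_n$. Let $O'$ and $\kappa'$ be its valuation ring and residue field.

At each node, some basis $\pi_1,\pi_2$ of the group $x^{\mathbb Z}y^{\mathbb Z}$ gives local equations for the two components. The component $\pi_1=0$ has function field $\kappa(\bar\pi_2)$. It follows that $E$ remains a field over all six branch fields at the nodes. In particular $L^M$ descends to $F$, with the same groups.

Let $L$ be the descended algebra, and let $S$ be the kernel of a flasque resolution of $T_L$, split by the compositum of the $L_i$. Put
$$V_0=O'^\times x^{\mathbb Z/n}y^{\mathbb Z/n}\subset E^\times,\qquad \mathcal H=H^1(\operatorname{Gal}(E/F),X_*(S)\otimes V_0)\{p\},$$
where the exponents run over multiples of $1/n$. For each field $\Phi$ occurring in $C$, consider $(E\otimes_F\Phi)^\times/V_0$.

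* For a branch field, it is uniquely $p$-divisible, as in §3.
* For $\Phi=F_P$, the image of $1+\mathfrak m_B$ is uniquely $p$-divisible, and the quotient is $\operatorname{Div}B[1/\pi_1\pi_2]$, with $B$ as in §3.
* For $\Phi=F_\eta$, the image of the principal units is uniquely $p$-divisible. The quotient is $\kappa'(z)^\times/\kappa'^\times z^{\mathbb Z}=\operatorname{Div}\mathbb G_{m,\kappa'}$, where $z=\bar\pi_2^{1/n}$.

By Lemma 1, the compatible maps $\mathcal H\to T_L(\Phi)/R$ are all onto, and are bijective for the branch fields. So they are all bijective. The graph is a circle, so
$$C\cong H^1(\Gamma,\mathcal H)\cong\mathcal H\cong T_{L^M}(M)/R\ne0.$$
By §2, $Ш(L/F)\neq0$. ∎

### Four local examples

Assume (H), and suppose that (a), (b) and (c) fail for every numbering. Then all $\Pi_i$ are nontrivial. Up to order, one of the following holds.

1. $m\ge3$, and each $\Pi_i$ contains $C_p$.
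2. $m=2$, and both $\Pi_i$ contain $C_p^2$.
3. $m=2$, $k$ is not $p$-cyclic, $C_p\subset\Pi_1$ and $C_{p^2}\subset\Pi_2$.
4. $m=p=2$, $\sqrt{-1}\notin k$, $C_2\subset\Pi_1$ and $Q_8\subset\Pi_2$.

To see this, let $m=2$. If $k$ is $p$-cyclic, failure of (c) gives 2 or 4. If $k$ is not $p$-cyclic and 3 fails, both groups have exponent $p$, and failure of (b) gives 2.

In each case we construct $L^M$ as in Lemma 3. We may replace $K$ by a finite unramified extension, and hence $k$ by any finite separable extension. Let $v$ be the valuation of $M$ with residue field $k$. For $E'/M$ as in (1), let $f$ be its residue degree for $\nu$. Then $\nu(N_{E'/M}z)\in f\mathbb Z$.

**Case 1.** Repeating a factor does not change $Ш$, so take $m=3$. Assume $\mu_{p^2}\subset K$, and take
$$L_1=M(\sqrt[p]x),\qquad L_2=M(\sqrt[p]y),\qquad L_3=M(\sqrt[p]{xy}).$$
If $p\nmid h_2$ in (1), then $E'$ contains $L_2$ and a second $L_i$. It therefore contains $L_1$, and $p\mid f$. So $p\mid\nu(Nz_2)$ for all R-trivial points. But there is a point with norms $x,\ y,\ (xy)^{-1}$.

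**Case 2.** Assume $\mu_{p^2}\subset K$, and take $L_1=L_2=M(\sqrt[p]x,\sqrt[p]y)$. It suffices to consider $T_{L_1}$. Its R-trivial points are generated by the elements $\tau z/z$ [CS, Prop. 15]. By (2), their residues lie in $\mu_p$. So the point $\zeta_{p^2}$ is not R-trivial. (Examples of this type are in [CPS] and [M1].)

For cases 3 and 4 we use one criterion. Suppose that:

* $L_1$ and a subfield $L_2'\subset L_2$ are distinct cyclic extensions of degree $p$, both unramified for $\nu$;
* every element of $\operatorname{Gal}(L_2/M)$ that is nontrivial on $L_2'$ has order $p^2$.

Then the common norm $c$ of an R-trivial point satisfies $p^2\mid\nu(c)$. Indeed, put $h=h_1=-h_2$ in (1). If $E'\not\supset L_2'$, then $p^2\mid h$. If $E'$ contains $L_2'$ but not $L_1$, then $p\mid f$ and $p\mid h$. If $E'$ contains both, then $p^2\mid f$. It therefore suffices to find a common norm with $\nu(c)=p$.

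**Case 3.** We may assume that $k$ contains $\mu_p$ and has independent characters $\psi_1,\psi_2$ of order $p$. Since $\operatorname{cd}k\le1$, we have $\psi_2=p\psi$ for some character $\psi$. View these as unramified characters of $M$.

Let $L_1$ correspond to $\psi_1$. Let $L_2$ correspond to $\psi+\chi_y$, where $\chi_y$ is a Kummer character of $y$ of order $p$. Then $L_2$ is cyclic of degree $p^2$, and its subfield $L_2'$ of degree $p$ corresponds to $\psi_2$.

The field $L_2$ contains an element of value $v(y)/p$. Its norm is $uy^p$ with $v(u)=0$. This is also a norm from $L_1$, and $\nu(uy^p)=p$.

**Case 4.** Put $L_1=M(\sqrt x)$ and $L_2'=M(i)$, where $i^2=-1$. Since $v$-units are norms from $L_2'$, there is $u\in L_2'$ with $u\bar u=-1$. Let $L_2=L_2'(\varpi)$ with $\varpi^4=y/u^2$. Define automorphisms
$$\tau:(i,\varpi)\mapsto(i,i\varpi),\qquad\sigma:(i,\varpi)\mapsto(-i,u\varpi).$$
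They satisfy $\sigma^2=\tau^2$ and $\sigma\tau\sigma^{-1}=\tau^{-1}$. So $\operatorname{Gal}(L_2/M)=Q_8$, and the criterion applies. Finally, $N_{L_2/M}(\varpi)=y^2=N_{L_1/M}(y)$.

This completes the proof of Theorem A. ∎

## 7. The rational function field: proof of Theorem C

Let $F=K(x)$ and $u=(1+x)(1+t^\delta/x)$. Consider the following three examples, where $p\neq\operatorname{char}\kappa$. In II and III assume $\sqrt{-1}\in K$.

| | $p$ | $\delta$ | $L_1$ | $L_2$ | $L_3$ | $\lambda$ |
|---|---|---|---|---|---|---|
| I | odd | $p$ | $F(\sqrt[p]t)$ | $F(\sqrt[p]{tx})$ | $F(\sqrt[p]{tx^2u})$ | $1+x$ |
| II | $2$ | $4$ | $F(\sqrt t)$ | $F(\sqrt{tx})$ | $F(\sqrt[4]{t^2xu})$ | $1+x$ |
| III | $2$ | $2$ | $F(\sqrt t)$ | $F(\sqrt x)$ | $F(\sqrt{tx},\sqrt u)$ | $t-x$ |

**Proposition 4.** In each example, $\lambda$ is a norm from $L\otimes_F F_v$ for every discrete valuation $v$, but is not a norm from $L$.

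*Proof.* **Local solvability.** The valuation ring of $v$ contains $O$ [HHK2, Cor. 7.2]. If $v(t)>0$, put $v'=v$. Otherwise $v$ is trivial on $K$ and its residue field is finite over $K$. In that case let $v'$ be the composite of $v$ with the valuation of this residue field. Either way, $v'$ is a henselian valuation of $F_v$ with $v'(t)>0$, and its principal units are $p$-th powers. All $p$-th powers are norms.

In I and II, $u$ is a global norm, as one sees from the norms of the three radicals. If $v'(x)>0$, then $\lambda$ is a $p$-th power. If $v'(x)\le0$, then $\lambda/u$ is a $p$-th power.

In III, $t$ and $x$ are global norms. If $v'(x)\neq v'(t)$, then $\lambda$ is $t$ or $x$ times a square. If $v'(x)=v'(t)$, then $u$ is a square in $F_v$. So $t\lambda=t^2-tx$ is a norm from $L_3\otimes_F F_v$.

**Newton polygons.** For real $s$ define the valuation $v_s$ of $F$ by
$$v_s\Big(\sum_j b_jx^j\Big)=\min_j\,(v_K(b_j)+js).$$
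For $c\in F^\times$, the function $s\mapsto v_s(c)$ is continuous, with finitely many linear pieces $\alpha+\beta s$, where $\alpha,\beta\in\mathbb Z$. For irrational $s$ put $w_s(c)=(\alpha,\beta)\bmod p$. We use three observations.

* At $s=a/b$, in lowest terms, any jump of $w_s(c)$ lies on the line $\mathbb F_p\cdot(a,-b)$. This follows from continuity.
* If $w_s(g)\ne0$ and $c$ is a norm from $F(\sqrt[p]g)$, then $w_s(c)\in\mathbb F_p\,w_s(g)$. This holds because the extension is totally ramified at $v_s$.
* Since $p\mid\delta$, the classes of $v_0(c)$ and $v_\delta(c)$ modulo $p$ are the first coordinates of $w_s(c)$ just after $0$ and just before $\delta$.

Suppose $\lambda=c_1c_2c_3$, with $c_i$ a norm from $L_i$. On $(0,\delta)$ we have $w_s(u)=0$. So $w_s(c_1),w_s(c_2),w_s(c_3)$ lie on three fixed, distinct lines. These are spanned by
$$\text{I: }(1,0),(1,1),(1,2);\qquad\text{II: }(1,0),(1,1),(0,1);\qquad\text{III: }(1,0),(0,1),(1,1).$$
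At any point of $(0,\delta)$, therefore, at most one $w_s(c_i)$ jumps, and its jump equals that of $w_s(\lambda)$.

**Example III.** The only jump of $w_s(\lambda)$ is $(1,1)$, at $s=1$. So this is also the only jump of $w_s(c_3)$. Hence $v_0(c_3)$ and $v_2(c_3)$ have different parities. But both are even, because $v_0$ and $v_2$ are inert in $F(\sqrt u)$. This is a contradiction.

**Examples I and II.** Here $w_s(\lambda)$ has no jumps, so
$$v_0(c_i)\equiv v_\delta(c_i)\pmod p. \tag{5}$$
Let $s\in\{0,\delta\}$ and $z=x/t^s$. The residue field of $v_s$ is $\kappa(\bar z)$. The valuation $v_s$ extends uniquely to each $L_i$, with ramification index $p$. So norms of units have residues that are $p$-th powers. Up to sign, uniformizers of the $L_i$ can be chosen with norms
$$\text{I: }t,\ tz,\ tz^2u;\qquad\text{II: }t,\ tz,\ t^2zu.$$
Write $c_i$ as the $r_i$-th power of such a norm times the norm of a unit. Since $v_s(\lambda)=0$, taking residues gives, modulo $p$-th powers,
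$$\text{I: }\bar\lambda\equiv\bar z^{\,r_2+2r_3}\bar u^{\,r_3};\qquad\text{II: }\bar\lambda\equiv\bar z^{\,r_2+r_3}\bar u^{\,r_3}.$$

For $s=0$ we have $\bar\lambda=\bar u=1+\bar z$. The order at $\bar z=-1$ gives $r_3\equiv1\pmod p$. In II, the order at $\bar z=0$ then shows that $r_2$ is odd.

For $s=\delta$ we have $\bar\lambda=1$ and $\bar u=1+1/\bar z$. So $r_3\equiv0\pmod p$, and in II $r_2$ is even.

In I we have $v_s(c_3)=r_3$, and in II we have $v_s(c_2)=r_2$. Both contradict (5). ∎

**Proof of Theorem C(1).** The first assertion is Example I. Any semi-global field $F'$ is finite over some $K(x)$. Choose an odd prime $p\ne\operatorname{char}\kappa$ not dividing $[F':K(x)]$. The class of Example I has order $p$. Taking norms shows that it stays nonzero over $F'$, and it stays locally trivial. ∎

**Proof of Theorem C(2).** Clearly (i) implies (ii).

Suppose (iii) fails. Then $m\ge3$. Either an odd prime $p$ divides all $n_i$, or all $n_i$ are even and some $G_i$ contains $C_4$ or $C_2^2$. The extensions in Examples I, II and III are Galois, with groups $(C_p,C_p,C_p)$, $(C_2,C_2,C_4)$ and $(C_2,C_2,C_2^2)$. After repeating the factor $L_1$ as needed, one of them contradicts (ii).

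Finally assume (iii), and let $\Gamma$ be a tree. For $m\le2$ use Theorem B, with $L_1=L_2$ if $m=1$. If the degrees of the $L_i$ have gcd 1, there is nothing to prove. In the remaining case their gcd is 2, and each degree is twice an odd number. Each $L_i$ then contains a quadratic subfield $L_i'$, with $[L_i:L_i']$ odd.

An everywhere local norm from $L$ is an everywhere local norm from $\prod L_i'$. By [M2, Thm. 1.3], quoted in §1, it is a global norm from $\prod L_i'$. So an odd power of it is a norm from $L$. Since $Ш(L/F)$ is killed by 2, it vanishes. ∎

## References

* **[C+]** J.-L. Colliot-Thélène, D. Harbater, J. Hartmann, D. Krashen, R. Parimala, V. Suresh, *Local-global principles for tori over arithmetic curves*, Algebr. Geom. 7 (2020); arXiv:1906.10672.
* **[CPS]** J.-L. Colliot-Thélène, R. Parimala, V. Suresh, *Lois de réciprocité supérieures et points rationnels*, Trans. Amer. Math. Soc. 368 (2016).
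* **[CS]** J.-L. Colliot-Thélène, J.-J. Sansuc, *La R-équivalence sur les tores*, Ann. Sci. École Norm. Sup. 10 (1977).
* **[EP]** A. Engler, A. Prestel, *Valued Fields*, Springer, 2005.
* **[GP]** P. Gille, R. Parimala, *Local-global principle for over semiglobal fields*, arXiv:2406.17355.
* **[HHK1]** D. Harbater, J. Hartmann, D. Krashen, *Local-global principles for Galois cohomology*, Comment. Math. Helv. 89 (2014).
* **[HHK2]** D. Harbater, J. Hartmann, D. Krashen, *Local-global principles for torsors over arithmetic curves*, Amer. J. Math. 137 (2015).
* **[HKO]** S. Hasegawa, K. Kanai, Y. Oki, *The rationality problem for multinorm one tori*, arXiv:2504.04078.
* **[Hü]** W. Hürlimann, *On algebraic tori of norm type*, Comment. Math. Helv. 59 (1984).
* **[Li]** J. Lipman, *Introduction to resolution of singularities*, Proc. Sympos. Pure Math. 29 (1975).
* **[M1]** S. C. Mishra, *Local-global principles for norm one tori over semi-global fields*, arXiv:1904.00966.
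* **[M2]** S. C. Mishra, *Local-global principles for multinorm tori over semi-global fields*, arXiv:2206.05911.
* **[Se]** J.-P. Serre, *Local Fields*, Springer, 1979.
* **[SGA1]** A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224.
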